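\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Global classes and subgroups of odd order]{On multiplicities in global conjugacy classes of $S_n$, and subgroups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjugacy class of $S_n$ is global if the conjugation action on it contains every irreducible. By a theorem of Sundaram, for $n\neq 4,8$ these are the classes whose centraliser is intransitive and of odd order. It is shown that a global class with $r$ cycles contains each irreducible of dimension greater than one at least $r-1$ times, and that this is the exact minimum. For $n\geq 13$ the same bound holds, with explicit exceptions, for the action on the cosets of any subgroup of odd order with $r$ orbits. We also determine, in every degree $n$, all irreducibles that are missing from such an action. There are two infinite families and finitely many other cases, the last in degree 16. For subgroups of even order, deciding whether every irreducible occurs is NP-hard.
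\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a subgroup of $S_n$, $n\geq 2$. Write $m_H(\lambda)$ for the multiplicity of the irreducible $V_\lambda$ in $1\uparrow_H^{S_n}$. Following \cite{HZ} and \cite{APV2}, call $H$ \emph{global} if all these multiplicities are positive, and call a conjugacy class global if its centraliser is. Sundaram \cite[Theorems 1.1 and 5.1]{Su} proved that for $n\neq4,8$ a class is global exactly when it has at least two cycles and its cycle lengths are odd and distinct. Equivalently, the centraliser is intransitive and has odd order.

This raises two questions. How many times must an irreducible occur in a global class? And does it matter that the subgroup is a centraliser? Our main result answers both. Recall that a permutation group is \emph{2-homogeneous} if it is transitive on unordered pairs.

\begin{thm}\label{mult}
Let $\lambda$ be a partition of $n$ other than $(n)$ and $(1^n)$.
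\begin{enumerate}
\item A global conjugacy class with $r$ cycles contains $V_\lambda$ at least $r-1$ times.
\item Let $n\geq13$, and let $H\leq S_n$ be any subgroup of odd order with $r$ orbits. Then $m_H(\lambda)\geq r-1$, unless $\lambda$ or its conjugate $\lambda^t$ is
\begin{enumerate}
\item $(n-2,2)$, where $H$ fixes one or two points and is 2-homogeneous on the others, or
\item $(8,8)$, where $H$ is as in Theorem \ref{zero}(7).
\end{enumerate}
\end{enumerate}
\end{thm}

The bound is attained for every $H$, since $m_H(n-1,1)=r-1$. The number 13 cannot be lowered: the subgroup $C_3\wr C_3$ of $S_{12}$ has four orbits and $m_H(6,6)=2$.

The proof rests on an exact description of the vanishing multiplicities, valid in every degree. Let $P=C_3\wr C_3\leq S_9$, let $E$ be its transitive subgroup of order 27 and exponent 3, and let $F\leq S_7$ be the Frobenius group of order 21. Subgroups are listed up to conjugacy.

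\begin{thm}\label{zero}
Let $H\leq S_n$ have odd order. Then $m_H(\lambda)=0$ if and only if $\lambda$ or $\lambda^t$ is one of the following:
\begin{enumerate}
\item $(n-1,1)$, where $H$ is transitive;
\item $(n-2,2)$, where $H$ is 2-homogeneous on all $n$ points or on $n-1$ of them;
\item $(3,2,1)$, where $H=C_3\times C_3$;
\item $(4,4)$, where $H=C_5\times C_3$;
\item $(4,3,2)$, where $H=P$, or $(5,4)$, where $H=P$ or $E$;
\item $(5,5)$, where $H$ is $P$ or $E$ with a fixed point, or $H$ has orbits of lengths 7 and 3 and induces $F$ on the first;
\item $(8,8)$, where $H$ is $P\times F$, or $E\times F$, or a subgroup of index 3 in $P\times F$ that projects onto both factors and meets $P$ in a subgroup containing a 9-cycle.
\end{enumerate}
\end{thm}

In particular, for $n\geq17$ a subgroup of odd order is global if and only if it is intransitive and has more orbits on unordered pairs than on points. This is false for $n=16$. The only intransitive centralisers in the list are those of the cycle types $(3,1)$ and $(5,3)$, so Sundaram's theorem is recovered.

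Theorem \ref{zero} was known for several other families. Swanson \cite{Sw} treated the group generated by an $n$-cycle. Amrutha, Prasad and Velmurugan \cite{APV1} treated all cyclic subgroups; see also \cite{St} and \cite[Theorem 3.3]{BHKS}, where global subgroups are called rich. These papers allow even order as well. Giannelli and Law \cite{GL} treated Sylow $p$-subgroups for odd $p$, and found the exceptions above that belong to Sylow 3-subgroups. The general problem of determining global subgroups is posed in \cite[Problem G]{APV2}. In Section 7 we carry Theorem \ref{zero} over to $A_n$, and we show that recognising global subgroups is NP-hard when even order is allowed.

Three ideas come from earlier work. As in \cite{Su}, intransitive groups are handled by multiplying sums of almost all Schur functions. As in \cite{GL}, wreath products are handled through products of Schur functions that are not all equal. As in \cite{Sw}, characters of large degree are handled by combining the Fomin--Lulov bound with a lower bound for the degree.

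\section{Preliminaries}

We use the notation of \cite{M}, and we omit commas in small partitions. A \emph{constituent} of a Schur-positive function, or of a skew shape, is a partition whose Schur function occurs in it. A homogeneous function is \emph{full} if every partition of its degree is a constituent. We write $\chi^\lambda$ for the character of $V_\lambda$ and $f^\lambda$ for its degree.

Let $Z_H=\sum_\lambda m_H(\lambda)s_\lambda$. Then $Z_{K\times L}=Z_KZ_L$ and $Z_{K\wr L}=Z_L[Z_K]$, and enlarging $H$ can only decrease $m_H(\lambda)$. If $H$ has odd order, then $H\leq A_n$ and $m_H(\lambda)=m_H(\lambda^t)$. We may therefore assume $\lambda_1\geq\lambda_1^t$ whenever convenient.

Let $o_k$ be the number of orbits of $H$ on $k$-subsets. For $\nu\vdash k$, Mackey's formula gives
\begin{equation}\label{mackey}
\langle Z_H,h_{n-k}s_\nu\rangle=\sum_X\dim V_\nu^{H_X}.
\end{equation}
Here $X$ runs over representatives of these orbits, and $H_X$ is the group induced on $X$ by its stabiliser. For $H$ of odd order and $\nu=(k)$ or $(1^k)$, the sum is $o_k$. In particular $m_H(n-k,k)=o_k-o_{k-1}$.

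We shall need these expansions:
\begin{align*}
Z_{C_3}&=h_3+e_3,\qquad Z_{C_5}=s_5+s_{32}+2s_{311}+s_{221}+s_{1^5},\\
Z_F&=(1+\omega)(s_7+s_{511}+2s_{43}+s_{421}+s_{331}+s_{4111}),\\
Z_P&=(1+\omega)(s_9+s_{72}+s_{711}+2s_{63}+s_{531}+s_{522}+s_{441}+s_{333}+h_3^2e_3).
\end{align*}
The Schur functions displayed in the last line add up to $h_3[h_3]+e_3[h_3]$. By Pieri's rule the constituents of $h_3^2e_3$ are 711, 621, 6111, 531, 5211, 51111, 441, 4311, 42111 and 33111.

The following consequences of the Littlewood--Richardson rule are standard. Part (3) is \cite[Lemma 4.4]{BK}.

\begin{prop}\label{LR}
\begin{enumerate}
\item $\lambda$ is a constituent of $s_\mu s_\nu$ if and only if $\nu$ is a constituent of $\lambda/\mu$. In that case $\lambda$ contains $\mu$ and $\nu$ and dominates $\mu\cup\nu$.
\item The partition with the same row lengths as a skew shape is a constituent of it, and so is the partition with the same column lengths.
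\item If $\nu$ is the only constituent of a skew shape, the shape is a translate of $\nu$ or of its rotation through $180^\circ$.
\end{enumerate}
\end{prop}

The \emph{difference} of a partition $\mu$ with at most two rows is $\mu_1-\mu_2$. If $\mu\subseteq(a,a)$, the only constituent of $(a,a)/\mu$ is the partition with at most two rows and the same difference as $\mu$.

\section{The ingredients of the proof}

\begin{defn}
For odd $n$, let $\Omega_n$ consist of all partitions of $n$ except the following and their conjugates:
\[
\begin{array}{ll}
\text{none} & \text{if } n=1,\\
(n-1,1) & \text{if } n=3,5,\\
81,\ 54,\ 432 & \text{if } n=9,\\
(n-1,1),\ (n-2,2) & \text{otherwise.}
\end{array}
\]
Put $g_n=\sum_{\mu\in\Omega_n}s_\mu$. A partition or skew shape is \emph{thick} if it meets at least three rows and at least three columns.
\end{defn}

Thus $\Omega_3,\Omega_5,\Omega_7,\Omega_9$ are the sets of constituents of $Z_{C_3},Z_{C_5},Z_F,Z_P$. For $n\neq9$, every thick partition of $n$ lies in $\Omega_n$, and so does every partition whose rows and columns have length at most $n-3$.

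\begin{lem}\label{thick}
\begin{enumerate}
\item A thick skew shape of size at least 6 has a thick constituent.
\item Let $p\geq5$ be odd, $p\neq9$. Suppose a skew shape of size $p$ has no constituent in $\Omega_p$. Then it or its transpose is connected and has exactly two rows, one of length at least $\max(4,p-2)$.
\item If $\alpha,\beta$ are nonempty and $l=|\alpha|+|\beta|$ is odd, then $s_\alpha s_\beta$ has a constituent in $\Omega_l$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta$ be thick of size $p\geq5$. If some row or column has at least three cells, Proposition \ref{LR}(2) gives a thick constituent. Otherwise every component of $\theta$ is a ribbon or a $2\times2$ square.

Suppose a component is a square. Both $s_{22}h_2$ and $s_{22}e_2$ contain $s_{321}$. So for $p\geq6$, restriction to $S_6$ shows that some constituent of $\theta$ contains 321. For $p=5$, the partition 32 is a constituent.

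Suppose instead that $\theta$ consists of $c$ ribbons, meeting $R$ rows and $C$ columns in all. Then $R+C=p+c$. Each ribbon has as a constituent the hook with the same number of rows. A product of hooks with $a$ and $b$ rows contains the hooks with $a+b-1$ and $a+b$ rows. Hence every hook with between $p+1-C$ and $R$ rows is a constituent of $\theta$. The one with $\max(3,p+1-C)$ rows is thick. This proves (1).

It also shows that the shape in (2) is not thick, so we may assume that it has at most two rows. It is connected with two rows, since otherwise $(p)$ is a constituent. Now apply Proposition \ref{LR}(2).

The product in (3) is the Schur function of a disconnected shape. So (3) follows from (2) unless $l=3$, which is clear, or $l=9$. Let $l=9$. We may assume that $\alpha,\beta$ are not both rows or both columns. After conjugating, we may also assume that one of them has a row of length at least 3. Then the constituent $\alpha\cup\beta$ is thick, and it lies in $\Omega_9$ unless it is 432 or 3321. In those cases the constituent $\alpha+\beta$ is one of 72, 63, 621, 531, except for the products $s_{332}s_1$ and $s_{33}s_{21}$. These contain $s_{333}$ and $s_{531}$ respectively.
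\end{proof}

\begin{lem}\label{two}
Suppose $\lambda\vdash n$ is not a hook. Let $\kappa\supseteq(2,1)$ be a hook contained in $\lambda$, but not the largest one. If $|\kappa|<q\leq n-2$, at least two partitions of $q$ lie between $\kappa$ and $\lambda$.
\end{lem}

\begin{proof}
We may assume $\kappa_1<\lambda_1$. Suppose $\alpha$ is the only such partition. Then every cell of $\alpha/\kappa$ precedes every cell of $\lambda/\alpha$ in all standard fillings of $\lambda/\kappa$, and so lies weakly north-west of it. The cell $(2,2)$ can be filled first, so it lies in $\alpha/\kappa$. Hence $\alpha$ contains the whole first row, and so $\lambda/\alpha$ lies in the last column. Then $\alpha$ contains the whole second column, and $\lambda/\alpha$ has at most one cell. This is a contradiction.
\end{proof}

The next two lemmas are proved in Section 4, and the proposition after them in Section 5.

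\begin{lem}\label{prod}
Let $p\geq q$ be odd. Every partition of $p+q$ is a constituent of $g_pg_q$, except possibly the following and their conjugates:
\[
\begin{array}{c|c|c|c|c|c}
(p,q)&q=1,\ p\neq1,5,9&(3,3)&(5,3)&(7,3),\ (9,1)&(9,7)\\ \hline
\text{partition}&(p-1,2)&321&44&55&88
\end{array}
\]
Every product of three or more of the $g_n$ is full.
\end{lem}

Call $\lambda\vdash kl$ \emph{mixed} if it is a constituent of $s_{\mu^1}\cdots s_{\mu^l}$ for some $\mu^1,\ldots,\mu^l\in\Omega_k$ that are not all equal.

\begin{lem}\label{mixed}
Let $k,l\geq3$ be odd, with $k\neq9$ and $kl\neq9$. Every thick partition of $kl$ is mixed. If $k\geq5$, so is every partition $(kl-j,j)$ with $j\geq3$.
\end{lem}

\begin{prop}\label{prim}
If $H\leq S_n$ is primitive of odd order, then $n\neq9$ and $m_H(\lambda)>0$ for all $\lambda\in\Omega_n$.
\end{prop}

\begin{prop}\label{trans}
If $H\leq S_n$ is transitive of odd order, then $m_H(\lambda)>0$ for all $\lambda\in\Omega_n$. If $n\geq7$, then $m_H(n-3,3)\geq2$.
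\end{prop}

\begin{proof}
We use induction on $n$, and may assume that $H$ is imprimitive. A system of minimal blocks embeds $H$ in $K\wr L$. Here $K$ is primitive of degree $k\neq9$, the group $L$ is transitive of degree $l$, and both have odd order. If $n=9$ then $H\leq P$ and we are done. So let $n\geq15$.

Suppose $\lambda$ is mixed, and $\mu^1$ occurs $a$ times among the $\mu^i$, where $0<a<l$. Put $X=s_{\mu^1}$ and $Y=Z_K-X$, which is Schur-positive. Then $\lambda$ is a constituent of $X^aY^{l-a}$, and hence of $s_\alpha[X]s_\beta[Y]$ for some $\alpha\vdash a$ and $\beta\vdash l-a$. Now
\[
Z_L[X+Y]=\sum_{\alpha,\beta}\langle Z_L,s_\alpha s_\beta\rangle\,s_\alpha[X]\,s_\beta[Y].
\]
The relevant coefficient is positive by induction and Lemma \ref{thick}(3). Thus $m_H(\lambda)>0$.

By Lemma \ref{mixed}, it remains to treat $k=3$, $l\geq5$ and $\lambda=(n-j,j)$ with $j\geq3$. It suffices to find $\mu\in\Omega_l$ such that $\lambda$ is a constituent of $s_\mu[h_3]$. The set of all pairs $(\mu;\lambda)$ with $\lambda$ a constituent of $s_\mu[h_3]$ is closed under addition. Indeed, the sum of all Schur functors of a vector space is an integral domain under the Cartan product, so highest weight vectors can be multiplied. In two variables $s_{221}[h_3]=s_{63}s_{51}$, which gives the pairs $(221;(15-j,j))$ for $4\leq j\leq7$. Add $a$ copies of $(2;6)$ and $b$ copies of $(11;33)$, where $a+b=(l-5)/2$. This gives every $j$ with $4\leq j<n/2$, with $\mu=(2+2a+b,2+b,1)\in\Omega_l$. For $j=3$, add $l-3$ copies of $(1;3)$ to $(3;63)$.

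Finally, all orbits of $H$ on subsets have odd length, and $n$ is odd. Therefore $o_3-o_2\equiv\binom n3-\binom n2\equiv0\pmod2$, which proves the last assertion.
\end{proof}

\noindent{\bf Proof of Theorem \ref{zero}:}
The group $H$ lies in the direct product of the groups it induces on its orbits. By Proposition \ref{trans} and Lemma \ref{prod}, only the listed partitions can be missing, and only for the listed orbit lengths. Cases (1) and (2) follow from $m_H(n-1,1)=o_1-1$ and $m_H(n-2,2)=o_2-o_1$.

Pieri's rule shows that 321 is missing from $Z_{C_3}^2$ and that 44 is missing from $Z_{C_5}Z_{C_3}$. The only other group of odd order with orbit lengths $(3,3)$ or $(5,3)$ is a diagonal $C_3$, for which $m_H(321)=4$. This gives (3) and (4).

The maximal subgroups of $P$ are the base group $B$, the group $E$, and two groups $D$ that contain 9-cycles. The table gives the number of elements of each cycle type in these groups, and three characters.
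\[
\begin{array}{c|cccc|rrr}
&P&B&E&D&\chi^{54}&\chi^{432}&\chi^{63}\\ \hline
1^9&1&1&1&1&42&168&48\\
3\,1^6&6&6&0&0&0&-15&6\\
3^21^3&12&12&6&6&3&0&0\\
3^3&26&8&20&2&-3&-3&3\\
9&36&0&0&18&0&0&0
\end{array}
\]
A transitive subgroup of $P$ is $P$, $E$, $D$, or regular. Averaging the characters gives (5). It also gives (6) for orbit lengths $(9,1)$, since $V_{55}$ restricts to $V_{54}$.

In the remaining cases $C_7\leq H\leq Q\times F$, where $Q$ is the 3-group induced on the orbit of length 3 or 9. Let $\psi$ be a nontrivial linear character of $F$. The numbers $o_0,\ldots,o_3$ are $1,1,3,5$ for $C_7$ and $1,1,1,3$ for $F$. Hence $F$ acts on the $C_7$-fixed spaces of $V_7,V_{61},V_{52},V_{43}$ as $1$, $0$, $\psi+\bar\psi$, $1+1$. It follows that
\[
V_{55}^{C_7}=2V_{21}\oplus V_3\otimes(\psi+\bar\psi),\qquad
V_{88}^{C_7}=V_{81}\oplus2V_{54}\oplus V_{63}\otimes(\psi+\bar\psi).
\]
The first formula completes (6).

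By the second, $m_H(88)=0$ requires that $Q=P$ or $E$ and that $H$ project onto $F$. If $H=Q\times F$, the multiplicity is indeed zero. Otherwise $Q_0=H\cap Q$ has index 3 in $Q$, and
\[
m_H(88)=m_{Q_0}(63)-m_Q(63).
\]
For $Q=P$ this is $2,2,0$ when $Q_0=B,E,D$ respectively. For $Q=E$ it is at least $48/9-4>0$. This gives (7). \qed

\section{Proofs of Lemmas \ref{prod} and \ref{mixed}}

We start with an observation that will be used twice.

\begin{lem}\label{straight}
Let $\kappa=(3)$ or $411$, and let $\lambda\supseteq\kappa$ have $\lambda_1\geq4$. The set of constituents of $\lambda/\kappa$ is not contained in $\{321\}$, nor in $\{(a,a),(2^a)\}$ for any $a\geq4$.
\end{lem}

\begin{proof}
In the second case the shape would not be thick, by Lemma \ref{thick}(1). So in both cases it would have a single constituent, and Proposition \ref{LR}(3) would apply.

The rows of $\lambda/(3)$ start in columns $4,1,1,\ldots$, and the first row is nonempty. This excludes all the shapes in question. The rows of $\lambda/411$ start in columns $5,2,2,1,1,\ldots$, which excludes the rotation of 321. If $\lambda/411$ is a translate of a partition with at least two rows, then either it occupies rows 2 and 3 and has width at most 3, or it is a single column.
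\end{proof}

\begin{proof}[Proof of Lemma \ref{prod}]
Let $\lambda\vdash n=p+q$, with $\lambda_1\geq\lambda_1^t$.

\medskip\noindent{\bf Case 1: $q=1$.}
Here $\lambda$ is missing only if no partition obtained by deleting one cell lies in $\Omega_p$. Inspecting the partitions that cover those excluded from $\Omega_p$ gives the stated exceptions.

\medskip\noindent{\bf Case 2: $q\geq3$ and $\lambda=(n-j,j)$.}
If $j\leq q$, use $h_ph_q$. If $q<j\leq p-3$, put $a=\max(3,j-q)$. Then $\lambda/(p-a,a)$ is a horizontal strip, and $(p-a,a)\in\Omega_p$; note that $a=3$ when $p=9$.

What remains is $\lambda=(j,j)$ with $p-q=2$ or 4. We need members of $\Omega_p$ and $\Omega_q$ with equal differences. Use difference 1 if $q\geq5$ and $p,q\neq9$, difference 3 if $q=9$, and difference 5 if $(p,q)=(9,5)$. Only $(5,3)$, $(7,3)$ and $(9,7)$ are left.

\medskip\noindent{\bf Case 3: $q\geq3$, $\lambda$ is thick, and $p,q\neq9$.}
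For $p=3$ use $h_3e_3=s_{411}+s_{3111}$. Let $p\geq5$. If $\lambda_1>q$, then $\lambda/(q)$ meets three rows and meets columns 1 and $q+1$. So it has a constituent in $\Omega_p$ by Lemma \ref{thick}(2). If $\lambda_1\leq q-3$, then all partitions of $p$ or $q$ inside $\lambda$ lie in $\Omega_p$ or $\Omega_q$, and we are done.

Now let $q-2\leq\lambda_1\leq q$. If $q=3$ then $\lambda=332$, a constituent of $s_{32}s_3$. For $q\geq5$ put $\theta=\lambda/(q-2,1,1)$, and suppose that $\theta$ has no constituent in $\Omega_p$. Then $\theta$ is as in Lemma \ref{thick}(2).

If $\theta$ has two columns, the long one reaches row 4, so they are columns 1 and 2. Then $\lambda_1^t\leq\lambda_1=q-2$, and both columns of $\theta$ have length at most $q-3$. This is too short.

So $\theta$ has two rows. Row 1 has at most two cells, so $\lambda_2\geq4$ and row 2 is one of the two. If row 1 is empty, then $\lambda_1=q-2$ and the rows are again too short. Hence $\lambda=(\lambda_1,\lambda_2,1)$, which forces $p=q$ and $\lambda=(q,q-1,1)$. In this case $\lambda/(\frac{q+1}2,\frac{q-1}2)$ is thick, and we are done.

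\medskip\noindent{\bf Case 4: $\lambda$ is thick, and the product is $g_9g_u$ with $u\geq3$.}
Here $\lambda\supseteq411$. By the formula for $Z_P$, every constituent of $s_{411}g_3$ lies in $\Omega_9$. It is therefore enough that $\lambda/411$ share a constituent with $g_3g_u$. For $u\neq9$ this follows from Cases 2 and 3 and Lemma \ref{straight}. In particular $g_9g_3$ is full, which then settles $u=9$.

\medskip
We turn to longer products. A partition that covers an exception in the table also covers a partition other than that exception and its conjugate. So $g_pg_qg_1$ is always full. Taking $q=1$, we see that every partition of size at least $p+2$ contains a member of $\Omega_p$. Hence a full function of degree at least 2 stays full when multiplied by $g_p$.

The only triples with no factor $g_1$ in which every pair appears in the table are $g_3g_3g_u$ with $u=3,5,7$. For these, apply Lemma \ref{straight} with $\kappa=(3)$, and note that 333 is a constituent of $h_3^3$.
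\end{proof}

\begin{proof}[Proof of Lemma \ref{mixed}]
Assume $\lambda_1\geq\lambda_1^t$. If $k=3$, a thick $\lambda$ contains 411, which is a constituent of $h_3e_3$. Since $g_3^{l-2}$ is full, $\lambda$ is mixed.

Let $k\geq5$. If $\lambda=(kl-j,j)$ with $j\geq3$, take $\mu=(k-3,3)$, or $\mu=32$ when $k=5$. The constituents of $\lambda/\mu$ have at most two rows, so they occur in $h_k^{l-1}$. Thus $\lambda$ is mixed.

A thick partition of $kl$ contains a thick partition of $3k$, and $g_k^{l-3}$ is full. So we may take $l=3$. Suppose that $\lambda$ is thick but not mixed. Since $g_k^2$ is full, the following holds.

\smallskip
$(*)$ \emph{If $\nu\in\Omega_k$ and $\rho$ is a constituent of $\lambda/\nu$, then $\rho$ occurs in $s_\nu^2$ and in no other product $s_\alpha s_\beta$ with $\alpha,\beta\in\Omega_k$.}
\smallskip

If $\lambda_1>k$, then $\lambda/(k)$ has a constituent with at least three rows, contrary to $(*)$. If $\lambda_1=k$, then $(*)$ with $\nu=(k)$ forces $\rho=(k,k)$. But this also occurs in $s_\tau^2$ for $\tau=(\frac{k+1}2,\frac{k-1}2)$. If $\lambda_1\leq k-3$, all partitions of $k$ inside $\lambda$ lie in $\Omega_k$. By Lemma \ref{two}, any $\rho$ contains two of them, again contrary to $(*)$.

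Finally let $\lambda_1=k-1$ or $k-2$, and take $\nu=(k-2,1,1)$. Then $\rho\subset\lambda$ dominates $\nu\cup\nu$, so $k-2\leq\rho_1\leq k-1$, $\rho_2\geq k-3$ and $\rho_3\geq1$. For $k\geq7$ the shape $\rho/(k-3,3)$ meets rows $1,2,3$ and columns $1,4,k-2$. It is thick, contrary to $(*)$. For $k=5$ we have $\lambda=4443$. The chain $311\subset442\subset4443$ and Proposition \ref{LR}(2) show that $\lambda$ occurs in $s_{311}^2s_{32}$.
\end{proof}

\section{Proof of Proposition \ref{prim}}

We use three published estimates.

First, let a solvable group $G$ of odd order act faithfully and completely reducibly on a finite module $U\neq0$ of odd characteristic. By \cite[Theorem 3.5]{MW},
\begin{equation}\label{order}
|G|\leq|U|^{3/2}/24^{1/3}.
\end{equation}
Second, for $\mu\vdash M=\ell c$, Fomin and Lulov \cite{FL} proved that
\begin{equation}\label{FL}
|\chi^\mu(\ell^c)|\leq c!\,\ell^c\,(f^\mu/M!)^{1/\ell}.
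\end{equation}
Third, for $\mu\vdash M$,
\begin{equation}\label{deg}
f^\mu\geq\frac1{j+1}\binom Mj\qquad\text{if } 0\leq j<M/2\text{ and }\mu_1,\mu_1^t\leq M-j.
\end{equation}
This is Swanson's bound from opposite hook lengths \cite[Section 4]{Sw}. It applies when $j<M/2$ and $a+b-1\leq M-j$ for every cell $(a,b)$ of $\mu$. That condition holds here, because $a+b-1\leq\lfloor M/2\rfloor+1$ when $a,b\geq2$.

Let $H\leq S_n$ be primitive of odd order, $n\geq3$. It is solvable \cite{FT}. So $H=U\rtimes H_0$ is an affine group, where $|U|=n$ is a power of an odd prime $p$ and $H_0$ is irreducible on $U$. A nonidentity element fixes at most $n/3$ points. Put $\mathbb F_q=\operatorname{End}_{H_0}(U)$ and $n=q^d$. By the Fong--Swan theorem $d$ divides $|H_0|$, so $d$ is odd. It suffices to treat three types of group.

\begin{itemize}
\item[(A)] $d=1$. Then $H_0\leq\mathbb F_n^\times$ and $|H|\leq n(n-1)/2$. Nonidentity elements have cycle type $(\ell^c)$ or $(\ell^c,1)$.
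\item[(B)] $n=27$ and $H$ is the subgroup of index 2 in $\mathrm{A\Gamma L}_1(27)$. It has order 1053. It has $26$, $234$, $468$, $324$ elements of types $3^9$, $3^81^3$, $9^3$, $13^21$ respectively.
\item[(C)] $n\geq125$ and $|H|\leq n^3/44$.
\end{itemize}

Indeed, if $d\geq3$ then $n=27$, $n=125$ or $n\geq243$. In the last case \eqref{order} gives (C). In the first two cases the Fitting subgroup of $H_0$ has order prime to $p$, and hence dividing 13 or 93. It contains its own centraliser, and $H_0$ is irreducible, so its order is not 1 or 3. Therefore $H_0$ normalises a subgroup of order $p^2+p+1$ and lies in $\Gamma\mathrm L_1(p^3)$. This gives a subgroup of (B), or $n=125$ and $|H_0|\leq93$, which is of type (C).

Degree 9 does not occur, since $\mathbb F_9^\times$ is a 2-group. Degrees 3, 5 and 7 are covered by Section 2. So let $n\geq11$ and $\lambda\in\Omega_n$, with $\lambda_1\geq\lambda_1^t$. Put $k=n-\lambda_1$. Write $x=x(\sigma)$ for the number of fixed points of $\sigma\in H$. The average of $x$ over $H$ is 1.

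\medskip\noindent{\bf Case 1: $k\leq3$.}
Expand the Jacobi--Trudi determinant along its first row and use \eqref{mackey}. This gives
\begin{gather*}
m_H(n-2,1,1)=o_2,\qquad m_H(n-3,3)=m_H(n-3,1^3)=o_3-o_2,\\
m_H(n-3,2,1)=2a-2o_2+1,
\end{gather*}
where $a$ counts the orbits of 3-subsets $X$ with $H_X=1$. The last multiplicity is odd, hence positive. Also
\[
\chi^{(n-3,3)}(\sigma)\geq\binom x3-\binom x2=\frac{x(x-1)(x-5)}6\geq-\frac{2x}3.
\]
So $o_3>o_2$ provided $|H|<n(n-1)(n-5)/4$, and this holds in (A), (B) and (C).

\medskip\noindent{\bf Case 2: $k\geq4$ and $n=11,13,17$.}
We may take $|H|=55,39,17$ respectively. On an $n$-cycle, $|\chi^\lambda|\leq1$. A nonzero value $|\chi^\lambda(\ell^c,1)|$ is the degree of an irreducible character of $C_\ell\wr S_c$ \cite[Sections 2.7 and 4.4]{JK}. Thus $|\chi^\lambda(5^2,1)|\leq2$ and $|\chi^\lambda(3^4,1)|\leq12$. Hence $\sum_{\sigma\neq1}|\chi^\lambda(\sigma)|$ is at most $98$, $324$, $16$ in the three cases. On the other hand $f^\lambda\geq132$ for $n=11$ and $f^\lambda\geq429$ for $n=13$, by the hook formula or \cite{At}. For $n=17$ we have $f^\lambda>16$ by \eqref{deg}.

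\medskip\noindent{\bf Case 3: $n\geq19$ and $4\leq k<n/2$.}
Write $\lambda=(n-k,\nu)$. By Pieri's rule,
\[
s_\lambda-h_{n-k}s_\nu+h_{n-k+1}s_{\nu/(1)}
\]
is Schur-positive. Let $\pi_k$ be the number of $k$-subsets invariant under $\sigma$. At $\sigma$, the character of $h_{n-k}s_\nu$ is at least $f^\nu(2\binom xk-\pi_k)$. That of $h_{n-k+1}s_{\nu/(1)}$ is at most $f^\nu\pi_{k-1}$. Put
\[
\Delta(\sigma)=\pi_k+\pi_{k-1}-2\binom xk,\qquad f=f^{(n-k,k)}=\binom nk-\binom n{k-1}.
\]
Averaging over $H$ shows that $m_H(\lambda)>0$ as soon as
\begin{equation}\label{goal}
\sum_{\sigma\neq1}\Delta(\sigma)<f.
\end{equation}

Let $b_j$ count the sets of nontrivial cycles of $\sigma$ with total length $j$, and put $u=\lfloor n/3\rfloor$. Then $b_1=b_2=b_4=0$. The sets counted by $b_j$ form an antichain, and each has at most $j/3$ elements. So the LYM inequality gives $b_j\leq\binom u{\lfloor j/3\rfloor}$ for $j<n/2$. Moreover
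\begin{equation}\label{delta}
\Delta(\sigma)=\binom x{k-1}-\binom xk+\sum_{j\geq3}b_j\binom{x+1}{k-j}.
\end{equation}

\smallskip\noindent{\bf Subcase 3a: type (A).}
At most one term of \eqref{delta} is nonzero, and $\Delta(\sigma)\leq2\binom u{\lfloor k/3\rfloor}$. It suffices to show that $f>n(n-1)\binom u{\lfloor k/3\rfloor}$. For $k=4,5$ this follows from $f\geq n(n-1)(n-2)(n-7)/24$.

For $k\geq6$ use $\binom u{\lfloor k/3\rfloor}^3\leq\binom nk$. We must show that
\[
\binom nk^{2/3}\,\frac{n-2k+1}{n-k+1}>n(n-1).
\]
The left side is log-concave in $k$, so only $k=6$ and $k=(n-1)/2$ need checking. At $n=19$ its values exceed 515 and 371, while the right side is 342. For both choices of $k$, the ratio of the two sides increases with odd $n$.

\smallskip\noindent{\bf Subcase 3b: type (B).}
For $k\leq8$ only the 260 elements of order 3 contribute. For $k=4$ we have $\Delta\leq33$ and $f=14625$. For $5\leq k\leq8$ we have $\Delta\leq168$ and $f\geq63180$. For $9\leq k\leq13$ we have $\Delta\leq2^{11}$ and $f\geq2466750>1052\cdot2^{11}$. So \eqref{goal} holds.

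\smallskip\noindent{\bf Subcase 3c: type (C).}
Put $N=n+1$, so that $f=\frac{N-2k}N\binom Nk$.

Suppose first that $k>N/4$. A nonidentity element has at most $5n/9$ cycles, so $\Delta\leq2^{5n/9}$. The entropy bound for binomial coefficients gives $f\geq2^{1+0.81N}/(N(N+1))$. Thus \eqref{goal} follows from $2^{n/4}>n^3(n+1)(n+2)/88$, which holds for $n\geq125$.

Now let $k\leq N/4$, so that $\binom Nk\leq2f$. Since $x\leq u$,
\begin{equation}\label{weight}
\binom{x+1}i\leq\frac{x+1}{u+1}\binom{u+1}i\qquad(i\geq1).
\end{equation}
The difference $\binom x{k-1}-\binom xk$ is positive only when $x\leq2k-2$, and it is then at most $4\binom x{k-3}$. Also $\binom{u+1}{k-3}/f^{(n-k,k)}$ decreases for $4\leq k\leq N/4$, because the ratio of consecutive terms is
\[
\frac{k+1}{k-2}\cdot\frac{u+4-k}{N-k}\cdot\frac{N-2k}{N-2k-2}\leq\frac52\cdot\frac{125}{366}\cdot\frac{65}{63}<1.
\]
Hence the first two terms of \eqref{delta}, together with the term $j=3$, add up to at most
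\[
(u+4)\binom{x+1}{k-3}\leq\frac{(x+1)(u+4)f}{f^{(n-4,4)}}\leq\frac{10(x+1)f}{n^3}.
\]
Their sum over $\sigma$ is at most $20|H|f/n^3\leq5f/11$.

For $5\leq j\leq k$ and $i=\lfloor j/3\rfloor$ we have $4\leq j-i\leq u-4$. Therefore
\[
b_j\binom u4\leq\binom ui\binom u{j-i}\leq\binom{2u}j.
\]
Apply \eqref{weight} and Vandermonde's identity to the terms $5\leq j<k$, and bound the term $j=k$ separately. The terms $j\geq5$ of \eqref{delta} then add up to at most
\[
\binom u4^{-1}\binom Nk\left(\frac{x+1}{u+1}+\Big(\frac23\Big)^5\right).
\]
Since $\binom u4\geq n^3/20$ and $u\geq41$, their sum over $\sigma$ is at most
\[
\frac{20}{44}\cdot2f\left(\frac2{42}+\frac{32}{243}\right)<\frac f5.
\]
As $5/11+1/5<1$, this proves \eqref{goal}.

\medskip\noindent{\bf Case 4: $n\geq19$ and $k>n/2$.}
Now $\lambda_1,\lambda_1^t\leq(n-1)/2$. Let $\sigma\neq1$ have order $\ell$, and let $M=\ell c$ be the number of points in its cycles of length $\ell$. We have
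\[
\frac{(c!\,\ell^c)^\ell}{M!}=\prod_{j=1}^{(\ell-1)/2}\ \prod_{i=1}^c\frac{\ell^2i^2}{\ell^2i(i-1)+j(\ell-j)}\leq\Big(\frac{\ell^2c}{\ell-1}\Big)^{(\ell-1)/2}\leq\Big(\frac{3M}2\Big)^{(\ell-1)/2}.
\]
Restricting $\chi^\lambda$ to $S_M\times S_{n-M}$ and applying \eqref{FL}, we get
\begin{equation}\label{ratio}
\frac{|\chi^\lambda(\sigma)|}{f^\lambda}\leq\max_{\mu\subseteq\lambda,\ \mu\vdash M}\left(\frac{\sqrt{3M/2}}{f^\mu}\right)^{1-1/\ell}.
\end{equation}
We need these ratios to add up to less than 1. Since $\ell\geq3$, it is enough that
\begin{equation}\label{big}
(f^\mu)^2>\tfrac32M|H|^3
\end{equation}
for all the partitions $\mu$ that arise.

\smallskip\noindent{\bf Subcase 4a: type (A).}
Write $n=2a+1$. Then $M\geq2a$, and \eqref{deg} with $j=a-1$ shows that $f^\mu$ is at least the $a$th Catalan number. For $n=23$ this number is 58786, and $58786^2>\frac32\cdot23\cdot253^3$. When $n$ increases by 2, the Catalan number more than triples, while $n\binom n2^3$ less than doubles. So \eqref{big} holds for $n\geq23$.

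For $n=19$ we have $f^\mu\geq4862$, so the bracket in \eqref{ratio} is less than $1/900$. There are at most 38 elements of order 3. There are at most 132 other nonidentity elements, all of order at least 9. The ratios add up to at most $38\cdot900^{-2/3}+132\cdot900^{-8/9}<1$.

\smallskip\noindent{\bf Subcase 4b: type (B).}
Here $M=24$, 26 or 27. Take $j=11$ in \eqref{deg}. For $M=24$ we get $f^\mu\geq208012$, and $208012^2>36\cdot1053^3$. For $M=26,27$ the lower bound is more than three times as large. So \eqref{big} holds.

\smallskip\noindent{\bf Subcase 4c: type (C).}
We claim that $M\geq7n/12$. A point in a cycle shorter than $\ell$ is fixed by $\sigma^{\ell/v}$ for some prime $v$ dividing $\ell$. If this element has fixed points, it has $n/p^j$ of them for some $j\geq1$. For $v\neq p$ this forces $v\mid p^j-1$. Hence
\[
1-\frac Mn\leq\frac1p+\sum_{j\geq1}\frac{w_j}{p^j},
\]
where $w_j$ is the number of odd primes dividing $p^j-1$. Since $p^j-1$ is even, $5^{w_j}<p^j$. For $p=3$ we have $w_1=w_2=0$ and $w_j\leq j-2$ afterwards, so the right side is at most $\frac13+\frac1{12}$. For $p=5$ it is at most $\frac15+\frac1{16}$. For $p\geq7$ it is at most $1/p+p\log_5p/(p-1)^2<0.38$. The claim follows.

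We may therefore take $j=8$ in \eqref{deg}. This gives $f^\mu\geq(n/2)^8/9!>n^5/48$, which implies \eqref{big}. The proof of Proposition \ref{prim} is complete. \qed

\section{Proof of Theorem \ref{mult}}

To bound multiplicities from below, we may replace $H$ by the direct product of the groups it induces on its orbits. Let the orbit lengths be $p_1\geq\cdots\geq p_r$. Let $q$ be one of them, and let $H'$ be the product of the other $r-1$ factors. The \emph{reductions of $\lambda$ at $q$} are the constituents of $\sum_{\nu\in\Omega_q}s_{\lambda/\nu}$, counted with multiplicity. By Proposition \ref{trans},
\[
m_H(\lambda)\geq\sum_\rho m_{H'}(\rho),
\]
where $\rho$ runs over these reductions.

Call $\lambda$ \emph{nonlinear} if it is neither a row nor a column. A nonlinear $\lambda$ is \emph{rigid at $q$} if either $q=1$ and $\lambda$ is a rectangle, or $q=3$ and $\lambda$ is a rectangle with two rows or two columns.

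\begin{lem}\label{red}
Let $n>2q$, and let $\lambda\vdash n$ be nonlinear and not rigid at $q$. Then $\lambda$ has two reductions at $q$ with the following properties.
\begin{enumerate}
\item If $\lambda$ is not a rectangle and $\max(\lambda_1,\lambda_1^t)>q$, they differ by moving one cell.
\item If $n\geq2q+2$ and $\lambda,\lambda^t\neq(n-1,1)$, both are nonlinear.
\item If $q\leq3$ and $n\geq4q$, one of them is not a rectangle.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $\lambda_1\geq\lambda_1^t$. Suppose first that $\lambda$ is not a rectangle and $\lambda_1>q$. A removable horizontal strip takes between 0 and $\lambda_i-\lambda_{i+1}$ cells from row $i$. At least two of these bounds are positive, and their sum exceeds $q$. So there are two strips of size $q$ that differ by moving one cell. The resulting partitions cannot both be rectangles if their size is at least 3. Under the hypotheses of (2) neither is a column. If one is a row, then $\lambda=(n-j,j)$ with $2\leq j\leq q$, and we use $(n-q-1,1)$ and $(n-q-2,2)$ instead.

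Otherwise $\lambda_1\leq n/2$, so all reductions are nonlinear. Either $\lambda=(a,a)$ or $\lambda\supseteq321$. It suffices to find two members of $\Omega_q$ inside $\lambda$. For $\lambda=(a,a)$ we have $q\geq5$, and $\Omega_q$ has two members with at most two rows. Let $\lambda\supseteq321$. For $q=3$ use $(3)$ and $(1^3)$; if $n\geq12$, then $\lambda$ is a rectangle of width at least 4, and the first reduction is not a rectangle. For $q=5$ use 32 and 311. For $q\geq7$ apply Lemma \ref{two}, with $\kappa=511$ if $q=9$ and $\kappa=311$ otherwise.
\end{proof}

\begin{lem}\label{three}
Let $r=3$ and let $\lambda$ be nonlinear. Then $m_H(\lambda)\geq2$, unless $\lambda$ or $\lambda^t$ is $(n-2,2)$ with orbit lengths $(n-2,1,1)$, or $331$ with orbit lengths $(3,3,1)$.
\end{lem}

\begin{proof}
Since $n$ is odd, $\lambda$ is not rigid at 3. Suppose that $p_3\geq3$ and $p_2\geq5$. Reduce at 7 for the lengths $(9,7,3)$ and $(9,7,5)$, at 9 for $(9,7,7)$, and at $p_3$ otherwise. Then $Z_{H'}$ is full, and Lemma \ref{red} applies.

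For the lengths $(3,3,3)$ we have $Z_H=h_3^3+e_3^3+3h_3e_3(h_3+e_3)$. Up to conjugation, the nonlinear partitions absent from the last term are 81, 72, 63, 54, 432 and 333. Their multiplicities are $2,3,4,2,2,2$.

In the remaining cases $p_3=1$ or $p_2=p_3=3$. Suppose $\lambda$ is not a rectangle. It has two reductions $\rho,\tau$ at $p_3$ that differ by moving one cell. We are done unless one of them, say $\rho$, has $m_{H'}(\rho)=0$. Up to conjugation, Lemma \ref{prod} leaves three possibilities.
\begin{itemize}
\item $\rho=(a,a)$ with $a\geq4$. Then $\tau$ is $(a+1,a-1)$ or $(a,a-1,1)$, and we claim that $m_{H'}(\tau)\geq2$. For $(p_1,p_2)=(5,3)$, use $(s_5+s_{32}+s_{311})s_3$. For $(7,3)$, use $2s_{43}s_3$. For $(9,1)$, use $(2s_{63}+s_{531}+s_{441})s_1$. For $(9,7)$, use $4s_{63}s_{43}$.
\item $\rho=321$ and $p_3=1$. Then $\lambda$ is 331 or 421, and 421 has the reductions 42 and 411.
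\item $\rho=(p_1-1,2)$ and $p_2=1$. Apart from the stated exception, $p_1\geq7$ and $\lambda$ is $(p_1-1,2,1)$ or $(p_1-1,3)$. The first has two thick reductions. The second contains $(p_1-3,3)$, which has multiplicity at least 2 by Proposition \ref{trans}.
\end{itemize}

Finally let $\lambda$ be a rectangle. Then $n$ is composite and both sides of $\lambda$ are at most $n/3$. If $p_2=1$, removing a horizontal or a vertical domino gives two thick partitions of $n-2\neq9$. If $p_2\geq3$, reduce at $p_2$. The only exception in Lemma \ref{prod} that can now arise is 55 or its conjugate, for the lengths $(9,5,1)$. In that case $\lambda=555$ up to conjugation, and it has the reductions 532 and 442.
\end{proof}

\noindent{\bf Proof of Theorem \ref{mult}:}
Call $\lambda$ \emph{ordinary} if it is nonlinear and not rigid at $p_r$. We may ignore $(n-1,1)$ and its conjugate, whose multiplicity is $r-1$. Let $r\geq4$. By Lemma \ref{red}, any other ordinary $\lambda$ has two nonlinear reductions at $p_r$, and at least one of them is ordinary for $H'$.

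\smallskip\noindent{\bf Step 1.} \emph{If $r\geq3$ and $\lambda$ is ordinary, then $m_H(\lambda)\geq r-2$.}
This follows by induction on $r$, since all multiplicities are positive when there are three or more orbits.

\smallskip\noindent{\bf Step 2.} \emph{If $r\geq3$, $n\geq8$ and $\lambda$ is nonlinear, then $m_H(\lambda)\geq2$, apart from the first exception of Lemma \ref{three}.}
By that lemma and Step 1, we need only consider $r\geq4$ and $\lambda$ rigid at $p_r$. Its reduction is not a rectangle and is not an exception of Lemma \ref{three}. So that lemma or Step 1 applies to the reduction.

\smallskip\noindent{\bf Step 3.} \emph{If $r\geq4$, $n\geq9$ and $\lambda$ is ordinary, then $m_H(\lambda)\geq r-1$.}
The two reductions have size at least 8. By Steps 1 and 2 they contribute at least $r-3$ and 2, unless the second is exceptional. In that case the orbit lengths are $(n-3,1,1,1)$. The first reduction differs from the second by moving one cell, so it is not exceptional, and the total is at least $2+1=r-1$.

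\smallskip\noindent{\bf Step 4.} \emph{If $r\geq5$, $n\geq13$ and $\lambda$ is rigid at $p_r$, then $m_H(\lambda)\geq r-1$.}
The reduction of $\lambda$ at $p_r$ is not a rectangle. It has in turn two nonlinear reductions at $p_{r-1}$, one of them ordinary. They have size at least 9. Neither is exceptional, since that would require a row or column of length $n-4>n/2$. By Steps 2 and 3 they contribute at least $r-3$ and 2.

\smallskip\noindent{\bf Step 5.} \emph{If $r=4$, $n\geq13$ and $\lambda$ is a nonlinear rectangle, then $m_H(\lambda)\geq3$.}
Here $n\geq14$. Suppose $\lambda$ is not rigid at $p_2$. The two reductions from Lemma \ref{red} are rotated complements of distinct partitions, so they are distinct. They are nonlinear and have size at least 8. They cannot be $(p_1,2)$ and its conjugate, because this would give $p_1^2\leq n\leq2p_1+2$. So one of them contributes at least 2, and the other at least 1.

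If $p_2=1$, then $p_1\geq11$, and every partition of $p_1$ inside $\lambda$ lies in $\Omega_{p_1}$. There are at least three ways to remove three cells from $\lambda$ in succession.

If $p_2=3$ and $\lambda=(a,a)$, reduce at $p_1$. For $p_1\geq9$ use the members of $\Omega_{p_1}$ with differences 3 and 5. For $p_1=5,7$ use those with differences 1 and $p_1$. In both cases the first reduction contributes at least 2, by Lemma \ref{three}, and the second at least 1.

\smallskip
Steps 3 to 5 prove part (2) for $r\geq4$. For $r\leq2$ it follows from Theorem \ref{zero}, applied to the original group. For $r=3$ it follows from Lemma \ref{three}: with two fixed points, $m_H(n-2,2)$ is the number of orbits on pairs of the other points.

For part (1), a global class contains the sign representation, so its cycle lengths are odd and distinct. Its centraliser has odd order, and the orbits are the cycles. There is nothing to prove for $r\leq2$. For $r=3$ the exceptions of Lemma \ref{three} cannot occur. For $r\geq4$ we have $n\geq16$, and part (2) applies. \qed

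\section{Final Remarks}

Theorem \ref{zero} also settles the alternating groups, in every degree.

\begin{thm}
Let $H\leq A_n$ have odd order, and let $W$ be an irreducible constituent of the restriction of $V_\lambda$ to $A_n$. Then $W$ occurs in $1\uparrow_H^{A_n}$ if and only if $m_H(\lambda)>0$.
\end{thm}

\begin{proof}
Only $\lambda=\lambda^t$ needs an argument. For $\lambda=21,22,321$ the two constituents are Galois conjugate, so their multiplicities agree. For any other self-conjugate $\lambda$, Theorem \ref{zero} gives $m_G(\lambda)>0$ for every $G$ of odd order. It therefore suffices to embed $H$ in such a $G$ normalised by an odd permutation, since that permutation exchanges the $G$-fixed spaces of the two constituents.

In the notation of Section 5, a primitive group is normalised by multiplication by a generator of $\mathbb F_q^\times$. This permutation has $1+q+\cdots+q^{d-1}$ cycles of even length $q-1$, so it is odd. A transitive group lies in some $K\wr L$ with $K$ primitive. There we apply an odd permutation normalising $K$ on every block, and the number of blocks is odd. In general, take the product over the orbits. The case $H=1$ is clear.
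\end{proof}

One would like to drop the hypothesis of odd order altogether. We do not classify the global subgroups of even order. Our last result shows that, unless $\mathrm P=\mathrm{NP}$, no criterion for them can be checked in polynomial time.

\begin{thm}
It is NP-hard to decide whether a subgroup of $S_n$, given by generators, is global. This holds even for subgroups of $S_3\times\cdots\times S_3$.
\end{thm}

\begin{proof}
Let $d\geq8$ be a multiple of 4, and let $\mathcal C\leq\mathbb F_2^d$ be a subspace containing the all-ones word. Let $H\leq S_3^d\leq S_{3d}$ consist of the tuples $(\sigma_i)$ with $\prod_i\operatorname{sgn}(\sigma_i)^{c_i}=1$ for all $c\in\mathcal C$. Writing $|c|$ for the weight of $c$, we have
\[
Z_H=\sum_{c\in\mathcal C}h_3^{d-|c|}e_3^{|c|}.
\]
We claim that $H$ is global if and only if $\mathcal C$ has a word of weight between $d/4$ and $3d/4$.

A constituent of $h_3^{d-b}e_3^b$ has at most $d+2b$ rows and at most $3d-2b$ columns. So the hook with $3d/2$ rows can occur only if there is such a word.

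Conversely, suppose there is such a word. After complementing, its weight $b$ satisfies $d/4\leq b\leq d/2$. Put $a=d-b$. Since $H\leq A_{3d}$, it suffices to treat $\lambda\vdash3d$ with $\lambda_1\geq\lambda_1^t$. If $\lambda_1^t\leq d$, then $\lambda$ occurs in $h_3^d$.

Otherwise $d<\lambda_1^t\leq3d/2$ and $d<\lambda_1\leq2d$. Fewer than $d$ cells lie outside the first row and column, and $ab>d$, so $\lambda_{a+1}\leq b$. Thus $\alpha=(\lambda_{a+1},\lambda_{a+2},\ldots)$ is contained in the partition $\beta$ formed by the first $b$ columns of $\lambda$. We check that $|\alpha|\leq3b\leq|\beta|$.
\begin{itemize}
\item If $\lambda_a\geq2$, the first $a$ rows have at least $d+2a-1\geq3a$ cells. If $\lambda_a=1$, then $|\alpha|\leq3d/2-a\leq3b$.
\item If $\lambda_b^t\geq2$, then $|\beta|\geq d+2b-1\geq3b$. If $\lambda_b^t=1$, then $|\lambda/\beta|\leq2d-b\leq3a$.
\end{itemize}
Choose $\mu\vdash3b$ between $\alpha$ and $\beta$. It has at most $b$ columns, so it occurs in $e_3^b$. The columns of $\lambda/\mu$ have length at most $a$, so $\lambda/\mu$ shares a constituent with $h_3^a$ by Proposition \ref{LR}(2). This proves the claim.

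It is NP-complete to decide whether a graph with $w$ edges has a cut of size at least $t$ \cite{GJS}. We may assume $t\geq\max(2,w/2)$, since a cut of size at least $w/2$ always exists. Put $d=4t$. Let $\mathcal C$ be spanned by the all-ones word and by the incidence vectors of cuts, padded with zeros. Its weights are the numbers $z$ and $d-z$, where $z$ is the size of a cut, and $z\leq w\leq d/2$. So $H$ is global if and only if some cut has size at least $t$. Generators of $H$ can be found in polynomial time by linear algebra over $\mathbb F_2$.
\end{proof}

\end{document}
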